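\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\sn}{\mathop{\rm sn}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\tW}{\widetilde W}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The eigenfunctions of the Hardy operator\\ need not be complete.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The approximation numbers of the Hardy operator $Tf(x)=\int_0^xf(t)\,dt$ on
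$L^p(0,1)$ are given by the eigenvalues of the one-dimensional $p$-Laplacian.
It has been an open problem since 2006 whether the Dirichlet eigenfunctions
$\sin_p(n\pi_px)$ form a basis for every $p>1$. We prove that they do not. For
all $p$ close to $1$, their closed linear span has infinite codimension in
every $L^r(0,1)$. After normalisation they form a Riesz basis of the Sobolev
space $H^{-\gamma}$ if $\gamma>\sigma_p$, and they are incomplete there if
$0\le\gamma<\sigma_p$, where
\[
(*)\qquad \sigma_p\sim\Big(\frac4\pi-1\Big)
\frac{\log\log\frac1{p-1}}{\log\frac1{p-1}}\qquad\mbox{as }p\to1 .
\]
The eigenfunctions of $T$ itself are incomplete both when $p$ is close to $1$
and when $p$ is large. Corresponding results are proved for $T:L^p\to L^q$ and
for the Jacobian elliptic sine.
\end{abstract}

\section{Introduction.}

In [10] Evans, Harris and Lang studied the operator
\begin{equation}
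Tf(x)=v(x)\int_a^xu(t)f(t)\,dt
\end{equation}
on $L^p(\Gamma)$, where $\Gamma$ is a tree and $1<p<\infty$. Under suitable
hypotheses on the weights, they showed that its approximation numbers obey the
Weyl law
\begin{equation}\label{weyl}
\lim_{n\to\infty}na_n(T)=\alpha_p\int_\Gamma|uv|\,dt .
\end{equation}
For $p=2$ this is a statement about eigenvalues: the $a_n(T)$ are the singular
values of $T$, and $T$ has an expansion in the corresponding eigenfunctions.
Formula (\ref{weyl}) raises the question of how much of this spectral theory
remains when $p\ne2$.

The part concerning eigenvalues does remain. On an interval, the $a_n(T)$ are
exactly the critical values of $\|Tf\|_p/\|f\|_p$; see [1] and [12]. In the
model case $\Gamma=(0,1)$, $a=0$, $u=v=1$, which determines $\alpha_p$, one has
$a_n(T)=\alpha_p/(n-\frac12)$. The critical points, which we call the
eigenfunctions of $T$, are the multiples of
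\begin{equation}\label{fn}
\cos_p\big((n-\tfrac12)\pi_px\big),\qquad n\ge1 .
\end{equation}
Their images under $T$ are the eigenfunctions of the $p$-Laplacian with mixed
boundary conditions. Under Dirichlet conditions the eigenfunctions are
\begin{equation}\label{en}
\sin_p(n\pi_px),\qquad n\ge1 .
\end{equation}

The part concerning expansions was taken up by Binding, Boulton,
\v Cepi\v cka, Dr\'abek and Girg [2]. They gave the range $p\ge12/11$ for
(\ref{en}) to be a basis of $L^r(0,1)$, $1<r<\infty$, and left the remaining
values of $p$ open. Their argument was re-examined in [6]. The threshold was
lowered to about $1.04$ in [3], and a little further in [5]. For the
$p$-cosines the basis property is known on an interval around $p=2$; see [4]
and [9]. To our knowledge, no value $p\in(1,\infty)$ was known for which
(\ref{en}) fails to be a basis.

We show that there is a $p_0>1$ such that, for {\em every} $p\in(1,p_0)$, the
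system (\ref{en}) is not even complete. Infinitely many linearly independent
H\"older continuous functions are orthogonal to it, and $\sin\pi x$ lies
outside its closed span in $L^1(0,1)$. The size of the failure is given by the
formula $(*)$ of the abstract. The system (\ref{fn}) is incomplete for all $p$
outside a compact subinterval of $(1,\infty)$. These are special cases of the
theorems of Section 6, which concern $T:L^p\to L^q$.

The reason for the failure is arithmetical. By an idea of Wintner and Beurling,
developed by Hedenmalm, Lindqvist and Seip [11] and applied to the $p$-sines in
[5], a system of dilates is governed by the zeros of a Dirichlet series. For
$p$ close to $1$, this series is a smoothed section of $\sum n^{-1-s}$, taken
over odd $n$, of length about $1/(p-1)$. The basis problem is therefore a
relative of Tur\'an's question whether the sections of the zeta function are
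free of zeros to the right of the line $\re s=1$. Montgomery [13] proved that
all long sections have such zeros, and Montgomery and Vaughan [14] proved that
his constant $4/\pi-1$ is sharp. Our proof of $(*)$ adapts their two arguments.
Incompleteness itself comes from a shorter construction (Lemma \ref{zero}),
which also covers large $p$.

\section{Preliminaries.}

From now on $Tf(x)=\int_0^xf(t)\,dt$ on $(0,1)$, $1<p,q<\infty$, and
$p'=p/(p-1)$. Put
\[
\pi_{p,q}=2\int_0^1(1-y^q)^{-1/p}\,dy .
\]
On $[0,\pi_{p,q}/2]$ the function $\sin_{p,q}$ is the inverse of
$x\mapsto\int_0^x(1-y^q)^{-1/p}dy$. It is extended to $\mathbb R$ so as to be
odd, and symmetric about $\pi_{p,q}/2$. Its derivative is $\cos_{p,q}$. When
$p=q$ we write one index only.

An {\em eigenfunction} of $T:L^p\to L^q$ is a real critical point $f\neq0$ of
$\|Tf\|_q/\|f\|_p$. Equivalently, $y=Tf$ is a non-zero solution, for some
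$\lambda$, of
\begin{equation}\label{ode}
-(|y'|^{p-2}y')'=\lambda|y|^{q-2}y
\end{equation}
with $y(0)=y'(1)=0$.

\begin{defn}\label{profile}
A profile is a continuous odd function $\phi:\mathbb R\to\mathbb R$ such that
$\phi(\pi-x)=\phi(x)$ and
\[
\phi(x)=\frac4\pi\sum_{n\ {\rm odd}}c_n\sin nx,\qquad
\sum|c_n|<\infty,\quad c_1\ne0 .
\]
We put $c_n=0$ for even $n$. The Dirichlet, mixed and Neumann systems of
$\phi$ are, respectively, the following families of functions on $(0,1)$:
\[
\{\phi(n\pi x)\}_{n\ge1},\qquad
\{\phi((n-\tfrac12)\pi x)\}_{n\ge1},\qquad
\{\phi(n\pi x+\tfrac\pi2)\}_{n\ge0}.
\]
\end{defn}

For $\phi(x)=\sin_{p,q}(\pi_{p,q}x/\pi)$ these are, up to scalar multiples, all
the non-zero solutions of (\ref{ode}) under the boundary conditions
$y(0)=y(1)=0$, $y(0)=y'(1)=0$ and $y'(0)=y'(1)=0$ respectively; see [7], [12].

We shall work with profiles which rise from $0$ to nearly $1$ over a distance
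of order at most $1/N$.

\begin{defn}\label{class}
Let $N>0$ and $0<\eps\le1$. The class $\cP(N,\eps)$ consists of the odd
functions $\phi$ with $\phi(\pi-x)=\phi(x)$ such that
\[
\phi(x)=S(Nx)^\eps\qquad(0\le x\le\pi/2),
\]
where $S:[0,\infty)\to[0,1]$ is concave and non-decreasing, $S(\pi N/2)=1$, and
\begin{equation}\label{Sbound}
1-e^{-y}\le S(y)\le y\qquad(y\ge0).
\end{equation}
\end{defn}

It will follow from Lemma \ref{Wlem} that these functions are profiles.

\begin{lemma}\label{examples}
\begin{description}
\item[(i)] The function $\sin_{p,q}(\pi_{p,q}x/\pi)$ lies in
$\cP(\pi_{p,q}/\pi,1)$, and
\begin{equation}\label{pipq}
p'/q\le\pi_{p,q}/2\le2(1+p'/q).
\end{equation}
\item[(ii)] If $p\ge2$, then $\cos_{p,q}(\pi_{p,q}(x/\pi-1/2))$ lies in
$\cP(\pi_{q',p'}/\pi,\,p'-1)$.
\item[(iii)] If $0<k<1$ and $K=K(k)$ is the complete elliptic integral of the
first kind, then $\sn(2Kx/\pi,k)$ lies in $\cP(2K/\pi,1)$.
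\end{description}
\end{lemma}
\pf (i) Let $S=\sin_{p,q}$ on $[0,\pi_{p,q}/2]$, continued by the value $1$. On
this interval $S'=(1-S^q)^{1/p}$ decreases and $1-S\le S'\le1$. This gives
concavity and (\ref{Sbound}). For $0\le t\le1$ we have
\[
\tfrac12\min(1,qt)\le1-(1-t)^q\le\min(1,qt).
\]
Since $\int_0^1\min(1,qt)^{-1/p}dt=p'/q+1-1/q$, we obtain (\ref{pipq}).

(ii) On $(0,\pi_{p,q}/2)$ put $V=(S')^{p-1}$. Then $V$ decreases from $1$ to
$0$ and $V^{p'}=1-S^q$. Differentiation gives
\[
V'=-(q/p')S^{q-1}=-(q/p')(1-V^{p'})^{1/q'} .
\]
Hence $V(\pi_{p,q}/2-t)=\sin_{q',p'}(qt/p')$ and
$\pi_{q',p'}=(q/p')\pi_{p,q}$. Now use $\cos_{p,q}=V^{p'-1}$ and part (i).

(iii) On $[0,K]$ the function $S=\sn(\cdot,k)$ satisfies
$S'=\sqrt{(1-S^2)(1-k^2S^2)}$. Again $S'$ decreases and $1-S\le S'\le1$.
\epf

We write $X\ll Y$ for $X=O(Y)$. The letter $\ell$ always denotes a prime. Let
$\cM$ be the set of functions $\chi:\mathbb N\to\mathbb C$ such that
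\[
\chi(mn)=\chi(m)\chi(n)\ \mbox{ for all }m,n,\qquad
\chi(1)=1,\qquad\chi(2)=0,\qquad|\chi|\le1 .
\]
Such a function is determined by its values at the odd primes, which may be
chosen freely in the closed unit disc. For $\re z>0$ put
\[
L_\chi(z)=\sum_{n\ge1}\frac{\chi(n)}{n^{1+z}}
=\prod_\ell\Big(1-\frac{\chi(\ell)}{\ell^{1+z}}\Big)^{-1}.
\]
Two results from number theory are needed. The first is the classical
zero-free region [15, Theorems 6.6 and 6.7]. Recall that $z\zeta(1+z)$ is
entire and equals $1$ at $z=0$.

\begin{theorem}\label{zfr}
There is a $c_0>0$ such that $\zeta(1+z)\neq0$ in the region
$\re z\ge-c_0/\log(|\im z|+4)$. In the part of this region where
$|\im z|\ge1$, both $|\zeta(1+z)|$ and $1/|\zeta(1+z)|$ are
$O(\log(|\im z|+4))$.
\end{theorem}

The second is the Hal\'asz-type inequality of Montgomery and Vaughan
[14, Theorem 2]. It is used only for the upper bound in $(*)$.

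\begin{theorem}\label{MV}
For $\chi\in\cM$ and $0<\alpha\le1$ let
\[
H(\alpha)^2=\sum_{j\in\mathbb Z}\
\max_{\alpha\le\re z\le1,\ |\im z-j|\le1/2}\Big|\frac{L_\chi(z)}z\Big|^2 .
\]
Then, for $x\ge3$ and with an absolute implied constant,
\[
\sum_{n\le x}\frac{\chi(n)}n\ll
\frac1{\log x}\int_{1/\log x}^1\frac{H(\alpha)}\alpha\,d\alpha .
\]
\end{theorem}

\section{Criteria for completeness}

In this section $\phi$ is any profile. The arguments belong to the circle of
ideas in [11]; we give them in the form that we need.

\begin{defn}
For $\chi\in\cM$ and $\re s\ge0$ let
\[
D_\chi(s)=\sum_{n\ge1}c_n\chi(n)n^{-s}.
\]
We denote by $\sigma(\phi)$ the supremum of the real parts of the zeros of all
the functions $D_\chi$ in $\re s>0$. If there are no such zeros, we put
$\sigma(\phi)=0$.
\end{defn}

Since $D_\chi(s)\to c_1\ne0$ uniformly in $\chi$ as $\re s\to\infty$, the
number $\sigma(\phi)$ is finite and no $D_\chi$ vanishes identically.

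\begin{lemma}\label{psi}
If $0\le\gamma<\sigma(\phi)$, there are infinitely many linearly independent
$\psi\in\cM$ such that
\begin{equation}\label{psieq}
\sum n^\gamma|\psi(n)|<\infty,\qquad\sum c_n\psi(n)=0 .
\end{equation}
\end{lemma}
\pf Choose $\chi$ so that $D_\chi$ has a zero in $\re s>\gamma$. For an odd
prime $P$ define $\chi_P\in\cM$ by $\chi_P(\ell)=\chi(\ell)$ for $\ell<P$,
$\chi_P(P)=1$, and $\chi_P(\ell)=0$ for $\ell>P$. On $\re s\ge0$ we have
$|D_{\chi_P}-D_\chi|\le2\sum_{n\ge P}|c_n|$. By Hurwitz's theorem, for every
large $P$ the function $D_{\chi_P}$ has a zero $s_P$ with $\re s_P>\gamma$. Put
$\psi_P(n)=\chi_P(n)n^{-s_P}$. Then $\sum c_n\psi_P(n)=0$ and
\[
\sum n^\gamma|\psi_P(n)|\le\prod_{\ell\le P}(1-\ell^{\gamma-\re s_P})^{-1}<\infty .
\]
The $\psi_P$ are independent, because $\psi_P(P)\ne0$ while $\psi_P$ vanishes
at all larger primes.
\epf

For real $\gamma$ let $H^\gamma$ be the Hilbert space of formal series
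$\sum\xi_n\sin n\pi x$ with norm $(\sum n^{2\gamma}|\xi_n|^2)^{1/2}$. Equating
Fourier coefficients determines unique numbers $d_n$ such that, formally,
\begin{equation}\label{formal}
\sin\pi x=\sum_{n\ge1}d_n\phi(n\pi x).
\end{equation}
Thus $\{4d_n/\pi\}$ is the inverse of $\{c_n\}$ under Dirichlet convolution.

\begin{theorem}\label{crit}
\begin{description}
\item[(i)] If $\sigma(\phi)>0$, each of the three systems of $\phi$ is
annihilated by an infinite-dimensional space of H\"older continuous functions.
Its closed span therefore has infinite codimension in $L^r(0,1)$ for
$1\le r<\infty$.
\item[(ii)] If $0\le\gamma<\sigma(\phi)$, then $\sin\pi x$ is not in the closed
span of the Dirichlet system, either in $L^1(0,1)$ or in $H^{-\gamma}$.
\item[(iii)] If $\gamma>\sigma(\phi)$, then $\{n^\gamma\phi(n\pi x)\}_{n\ge1}$
is a Riesz basis of $H^{-\gamma}$.
\item[(iv)] If $\sigma(\phi)>0$, then
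$\limsup_{n\to\infty}\log|d_n|/\log n=\sigma(\phi)$.
\end{description}
\end{theorem}
\pf Let $0<\gamma<\sigma(\phi)$ and let $\psi$ satisfy (\ref{psieq}). The
function $g(x)=\sum\psi(n)\sin n\pi x$ lies in $H^\gamma$ and is H\"older
continuous of order $\min(\gamma,1)$. For each $m\ge1$,
\[
\int_0^1g(x)\phi(m\pi x)\,dx=\frac2\pi\sum_nc_n\psi(mn)
=\frac2\pi\psi(m)\sum_nc_n\psi(n)=0,
\]
whereas $\int_0^1g(x)\sin\pi x\,dx=1/2$. This proves (ii), and (i) for the
Dirichlet system.

The functions $\sin(n\pi x/2)$, $n$ odd, are orthogonal on $(0,1)$ and have
equal norms. So the same calculation shows that $\sum\psi(n)\sin(n\pi x/2)$
annihilates the mixed system. Next, $\chi_4(n)=\sin(n\pi/2)$ belongs to $\cM$,
and $\phi(x+\pi/2)=\frac4\pi\sum c_n\chi_4(n)\cos nx$. Hence
$\sum\psi(n)\chi_4(n)\cos n\pi x$ annihilates the Neumann system, including its
constant member. This completes (i).

Now let $\gamma>\sigma(\phi)$. The summable sequences supported on the odd
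integers form a commutative Banach algebra under Dirichlet convolution, and its
characters are the maps $\xi\mapsto\sum\xi_n\chi(n)$ with $\chi\in\cM$. None of
them vanishes at $\{c_nn^{-\gamma}\}$. This element is therefore invertible,
which means that
\begin{equation}\label{dn}
\sum|d_n|n^{-\gamma}<\infty .
\end{equation}
The operator $M_j:\sin n\pi x\mapsto\sin jn\pi x$ has norm $j^{-\gamma}$ on
$H^{-\gamma}$. Consequently $\frac4\pi\sum c_jM_j$ is an isomorphism of
$H^{-\gamma}$, with inverse $\sum d_jM_j$. It maps the orthonormal basis
$\{n^\gamma\sin n\pi x\}$ to $\{n^\gamma\phi(n\pi x)\}$, and (iii) follows.

By (\ref{dn}), the upper limit in (iv) is at most $\sigma(\phi)$. Suppose that
$d_n=O(n^\gamma)$ for some $\gamma\in(0,\sigma(\phi))$, and take $\psi$ as in
(\ref{psieq}). Multiplication of absolutely convergent series gives
$\sum d_n\psi(n)\cdot\sum c_n\psi(n)=\pi/4$, which contradicts (\ref{psieq}).
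\epf

\section{An integral formula for $D_\chi$}

In this section and the next, $\phi\in\cP(N,\eps)$, $N\ge3$, and
\[
\La=\log N .
\]
All implied constants and all $o(1)$ terms are uniform in $S$ and $\eps$. Put
\[
\Phi=S^\eps,\qquad W(t)=\int_0^\infty\Phi'(y)\cos ty\,dy .
\]
The function $\Phi$ is concave and $\Phi'$ is a probability density.
Derivatives of concave functions are taken from the right.

\begin{lemma}\label{Wlem}
For odd $n$ we have $c_n=W(n/N)/n$, and $c_1>0$. For $t>0$,
$|W(t)|\le3t^{-\eps}$. If $\eps=1$, then also
\begin{equation}\label{Wder}
|1-W(t)|\le t,\qquad|W'(t)|\le\min(1,2/t).
\end{equation}
\end{lemma}
\pf For odd $n$, integration by parts gives
\[
c_n=\int_0^{\pi/2}\phi(x)\sin nx\,dx
=\frac1n\int_0^{\pi/2}\phi'(x)\cos nx\,dx=\frac{W(n/N)}n .
\]
The first integral is positive when $n=1$. Split the integral defining $W$ at
$y=1/t$. The second mean value theorem and concavity give
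\[
|W(t)|\le\Phi(1/t)+2\Phi'(1/t)/t\le3\Phi(1/t)\le3t^{-\eps}.
\]
Let $\eps=1$. Then $W(0)=1$ and $W'(t)=-\int_0^\infty yS'(y)\sin ty\,dy$. We
have $\int yS'\,dy=\int(1-S)\,dy\le1$. Also $yS'(y)$ vanishes at $0$ and for
large $y$, and its total variation is at most
$\int S'\,dy+\int y\,|dS'|=2$. These facts give (\ref{Wder}).
\epf

\begin{lemma}\label{mellin}
For $0<\re z\le\eps/2$,
\begin{equation}\label{tW}
\tW(z):=\int_0^\infty W(t)t^{z-1}\,dt=\frac{\eps\,Q(z)}{z(\eps-z)},
\end{equation}
where $Q$ is holomorphic on the strip $|\re z|\le1/2$, $Q(0)=1$, and
\begin{equation}\label{Qbound}
|Q(z)|\ll(1+|z|)^{1/2+\re z}\qquad(|\re z|\le1/2).
\end{equation}
\end{lemma}
\pf Write $\Phi'(y)=\eps y^{\eps-1}\rho(y)$, where
$\rho(y)=(y/S(y))^{1-\eps}S'(y)$. By concavity and (\ref{Sbound}), the first
factor of $\rho$ is non-decreasing and lies between $1$ and $1+y$. The second
is non-increasing, and
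\[
1\ge S'(y)\ge\frac{S(2y)-S(y)}y\ge1-2y\qquad(y>0),
\]
\[
0\le S'(y)\le S(y)-S(y-1)\le e^{1-y}\qquad(y\ge1).
\]
So the variation of $\rho$ is $O(y)$ on $(0,y]$ for $y\le1$, and $O(je^{-j})$
on $[j,j+1]$ for $j\ge1$. It follows that
\[
m(z)=-\int_0^\infty y^{\eps-z}\,d\rho(y)
\]
is holomorphic for $\re z<1$ and is $O(1)$ on $|\re z|\le1/2$. Integration by
parts gives
\[
\int_0^\infty y^{-z}\Phi'(y)\,dy=\frac\eps{\eps-z}\,m(z)\qquad(\re z<\eps),
\]
and in particular $m(0)=1$.

Fix $z$ with $0<\re z\le\eps/2$. The integrals $\int_0^Rt^{z-1}\cos ty\,dt$ are
bounded by $C(z)y^{-\re z}$, and they tend to $y^{-z}\Gamma(z)\cos(\pi z/2)$ as
$R\to\infty$. Dominated convergence gives (\ref{tW}) with
$Q(z)=\Gamma(1+z)\cos(\pi z/2)\,m(z)$. Stirling's formula gives
(\ref{Qbound}).
\epf

We use (\ref{tW}) to continue $\tW$ to the strip $|\re z|\le1/2$. If
$\re z\le0$ then $|\eps-z|\ge|z|$, and so
\begin{equation}\label{tWbound}
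|\tW(z)|\ll\eps\,|z|^{-2}(1+|z|)^{1/2}\qquad(-1/2\le\re z\le0).
\end{equation}

\begin{lemma}
If $\chi\in\cM$, $|s|\le1/4$ and $0<\delta<\re s$, then
\begin{equation}\label{rep}
D_\chi(s)=L_\chi(s)+\frac1{2\pi i}\int_{\re z=\delta}
L_\chi(z)\,\tW(z-s)\,N^{z-s}\,dz .
\end{equation}
\end{lemma}
\pf For $-1/2\le\re w\le1/4$ and $|\im w|\ge1$ we have $\tW(w)\ll|w|^{-5/4}$.
So Mellin inversion applies to $W$ on the line $\re w=\eps/4$. Inserting it in
\[
D_\chi(s)=\sum\chi(n)n^{-1-s}W(n/N),
\]
we find that $D_\chi(s)$ equals the last term of (\ref{rep}) with the line of
integration $\re z=\re s+\eps/4$. Move this line to $\re z=\delta$. The only
pole crossed is $z=s$, with residue $L_\chi(s)$.
\epf

For special $\chi$ the line can be moved further.

\begin{lemma}\label{shift}
Let $B\ge1$. Suppose that $\chi\in\cM$ is given at the odd primes by a finite
sum $\chi(\ell)=\sum_jb_j\ell^{-\omega_j}$, where the $b_j$ are real,
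$\sum|b_j|\le B$, $|\omega_j|\le B$ and $\re\omega_j\ge0$. Then
\begin{equation}\label{factor}
L_\chi(z)=G(z)\prod_j\zeta(1+z+\omega_j)^{b_j},
\end{equation}
where $\log G$ is holomorphic and $O_B(1)$ on $\re z\ge-1/3$.

Moreover, there are $c,c'\in(0,1/4]$, depending only on $B$, with the following
property. Let $\cC$ be the curve $\re z=-c/\log(|\im z|+4)$. If
$\re\omega_j\le c'$ for all $j$, the line in (\ref{rep}) may be replaced by
$\cC$ together with loops around the horizontal segments which join $\cC$ to
the points $-\omega_j$. The integral over $\cC$ is $O_B(\eps|N^{-s}|/\La)$.
\end{lemma}
\pf Take logarithms of the Euler products in (\ref{factor}). The terms coming
from first powers of odd primes cancel. For $\re z\ge-1/3$ the remaining terms
are dominated by a constant multiple of
$1+\sum_\ell\sum_{k\ge2}\ell^{-2k/3}<\infty$. This proves the first assertion.

Choose $c$ so small that all the points $z+\omega_j$ lie in the region of
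Theorem~\ref{zfr} whenever $z$ is on or to the right of $\cC$. Put
$c'=c/(2\log(B+5))$. Then the points $-\omega_j$ lie to the right of $\cC$, at
a distance from it bounded below in terms of $B$. Formula (\ref{factor})
continues $L_\chi$ to the region on the right of $\cC$, cut along the segments.
With $t=\im z$, we have $L_\chi(z)\ll_B\log^B(|t|+4)$ on $\cC$, and also in the
part of this region where $|t|\ge B+1$. By (\ref{tWbound}) the contour may be
moved as stated. On $\cC$ we have $|z-s|\gg_B1+|t|$, so the integral over $\cC$
is
\[
\ll_B\eps|N^{-s}|\int_{-\infty}^\infty\frac{\log^B(|t|+4)}{(1+|t|)^{3/2}}
\exp\Big(-\frac{c\La}{\log(|t|+4)}\Big)dt .
\]
The inequality $e^{-x}\le1/x$ completes the proof.
\epf

\section{Asymptotic results}

\noindent{\bf 5.1 The existence of zeros.}

\begin{lemma}\label{zero}
There are absolute constants $N_0$ and $c_*>0$ such that
\[
\sigma(\phi)\ge c_*\min(\eps,1/\log N)
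\]
whenever $N\ge N_0$, $0<\eps\le1$ and $\phi\in\cP(N,\eps)$.
\end{lemma}
\pf Let $A$ be a large constant, to be fixed at the end; the implied constants
do not depend on it. Suppose that $\La\ge e^A$, and put
\[
\omega=\frac{3\pi}2,\qquad a=\frac A\La,\qquad b=\frac{A+i\omega}\La,\qquad
\chi(\ell)=-1+\ell^{-a}+\ell^{-b}\quad(\ell\ge3).
\]
Since $|\chi(\ell)|\le(1-\ell^{-a})+\ell^{-a}=1$, this defines $\chi\in\cM$. By
Lemma \ref{shift} with $B=3$,
\[
L_\chi(z)=G(z)\frac{\zeta(1+z+a)\zeta(1+z+b)}{\zeta(1+z)}
=\frac{z\,E(z)}{(z+a)(z+b)},
\]
where $\log E$ is holomorphic and $O(1)$ on a fixed disc about $0$. Thus
$|E(0)|\gg1$, and $E(z)=E(0)(1+O(|z|))$ near $0$.

The loops of Lemma \ref{shift} now contribute only the residues at the simple
poles $-a$ and $-b$. By (\ref{tW}), for $\re s>0$ and $|s|\le1/4$,
\begin{equation}\label{res}
D_\chi(s)=L_\chi(s)+\frac{R(a)-R(b)}{b-a}+O(\eps/\La),
\end{equation}
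where
\[
R(x)=E(-x)\,Q(-x-s)\,\frac x{x+s}\,\frac\eps{\eps+x+s}\,N^{-x-s}.
\]
Set $\theta=\eps/(\eps+a)$ and $\eta=\theta A^2e^{-A}$, so that $\eta\ll1/A$.
Let $s=w/\La$, where $\re w>0$ and $|w|\le\eta$. Then
\[
L_\chi(s)=E(0)\La A^{-2}w\,(1+O(1/A)).
\]
Since $|s|$ and $|b-a|$ are $O(a/A)$, while $a\ll1/A$, we also have
\[
R(a)=E(0)\theta e^{-A}(1+O(1/A)),\qquad
R(b)=E(0)\theta e^{-A}e^{-i\omega}(1+O(1/A)).
\]
Multiply (\ref{res}) by $A^2/(E(0)\La)$. As $\eps\le2\theta$ and $\La\ge e^A$,
the last term becomes $O(\eta/A)$. Also $b-a=i\omega/\La$ and
$(1-e^{-i\omega})/i=-(1+i)$. Hence
\[
\frac{A^2}{E(0)\La}\,D_\chi(w/\La)=w-\frac{(1+i)\eta}\omega+O(\eta/A).
\]
The closed disc with centre $(1+i)\eta/\omega$ and radius $\eta/(2\omega)$ lies
in the permitted range of $w$. Fix $A$ so large that the error is smaller than
this radius. By Rouch\'e's theorem, $D_\chi$ has a zero $s$ with
\[
\re s\ge\frac\eta{2\omega\La}=\frac{A^2e^{-A}}{3\pi}\cdot\frac\eps{\eps\La+A},
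\]
and the lemma follows.
\epf

\noindent{\bf 5.2 The sharp lower bound for $\eps=1$.}

\medskip
The choice of $\chi$ in the next proof is modelled on that of Montgomery [13].

\begin{lemma}\label{lower}
As $N\to\infty$, uniformly for $\phi\in\cP(N,1)$,
\[
\sigma(\phi)\ge\Big(\frac4\pi-1+o(1)\Big)\frac{\log\La}\La .
\]
\end{lemma}
\pf Fix an integer $J\ge5$; the constants in this proof may depend on $J$. Put
\[
b_j=\frac2{\pi(2j-1)}\Big(1-\frac{|2j-1|}J\Big)_+,\qquad
h(x)=\sum_{j\in\mathbb Z}b_je^{ijx}.
\]
Then $h(x)=ie^{ix/2}F(x/2)$, where $F$ is a Fej\'er mean of $\sgn\sin x$, and
so $|h|\le1$. Write $\beta=\frac2\pi(1-1/J)$. We have
\[
b_1=\beta,\qquad b_0=-\beta,\qquad\tfrac12<\beta<1,\qquad
|b_j|\le\beta/3\quad(j\ne0,1).
\]
By Lemma \ref{mellin} and Cauchy's estimate, there is an absolute constant
$\tau\in(0,1/4)$ such that $|Q(i\tau)-1|\le1/2$. Thus $|\tW(i\tau)|$ lies
between two positive absolute constants.

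Define $\chi\in\cM$ by $\chi(\ell)=h(\tau\log\ell)$ for $\ell\ge3$. This
function is independent of $N$ and $\phi$. Apply Lemma \ref{shift} with
$\omega_j=-ij\tau$. Near the $j$-th cut $\{ij\tau-x:0\le x\le\delta_j\}$ we
have
\[
L_\chi(z)=E_j(z)(z-ij\tau)^{-b_j},
\]
where $E_j$ is holomorphic and does not vanish. Since $b_j<1$, the loop may be
collapsed onto the cut. Its contribution to (\ref{rep}) is
\[
I_j=\frac{\sin\pi b_j}\pi\,N^{ij\tau-s}\int_0^{\delta_j}
E_j(ij\tau-x)\,\tW(ij\tau-x-s)\,x^{-b_j}e^{-\La x}\,dx .
\]

Let $\re s\ge1/\La$ and $|s|\le\La^{-1/2}$. In $I_1$, the product of the first
two factors under the integral is $E_1(i\tau)\tW(i\tau)+O(x+|s|)$. Therefore
\[
I_1=C_1N^{-s}\La^{\beta-1}(1+o(1)),\qquad
C_1=E_1(i\tau)\tW(i\tau)N^{i\tau}/\Gamma(\beta),
\]
and $|C_1|$ lies between two positive constants. For $j\ne0,1$ we have
$I_j\ll|N^{-s}|\La^{\beta/3-1}$. For $j=0$ we have $\tW(-x-s)\ll\La$ by
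(\ref{tW}), so $I_0\ll|N^{-s}|\La^{-\beta}$. Because $\beta>1/2$, all these
terms, and the integral over $\cC$, are $o(|N^{-s}|\La^{\beta-1})$. With
$C_0=E_0(0)\neq0$, we conclude that
\begin{equation}\label{two}
D_\chi(s)=C_0s^\beta(1+o(1))+C_1N^{-s}\La^{\beta-1}(1+o(1)).
\end{equation}

Put $s_1=(2\beta-1)(\log\La)/\La$, and choose $s_0$ such that
\[
C_1N^{-s_0}\La^{\beta-1}=-C_0s_1^\beta,\qquad|\im s_0|\le\pi/\La .
\]
Taking moduli gives $\La\re s_0=(2\beta-1)\log\La-\beta\log\log\La+O(1)$, so
that $s_0/s_1\to1$. Hence (\ref{two}) applies to $s=s_0+w/\La$ with $|w|\le1$,
and yields
\[
D_\chi(s_0+w/\La)=C_0s_1^\beta\,(1-e^{-w}+o(1)).
\]
For large $N$, Rouch\'e's theorem gives a zero in this disc. Thus
$\sigma(\phi)\ge(1+o(1))s_1$. Finally, $2\beta-1\to4/\pi-1$ as $J\to\infty$.
\epf

\noindent{\bf 5.3 The sharp upper bound for $\eps=1$.}

\medskip
We write $\kappa=4/\pi$. The next estimate and its proof are essentially those
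of [14].

\begin{lemma}\label{partial}
If $\chi\in\cM$, $0<\sigma\le1/2$ and $\log x\ge1/\sigma$, then
\[
\sum_{n\le x}\frac{\chi(n)}n\ll|L_\chi(\sigma)|\,\sigma(\log x)^\kappa .
\]
\end{lemma}
\pf Write $L=L_\chi$, so that
$\log L(z)=\sum_\ell\sum_{k\ge1}k^{-1}\chi(\ell)^k\ell^{-k(1+z)}$. Termwise
comparison gives, for $0<\delta\le\xi\le1$,
\begin{equation}\label{horiz}
|\log L(\delta)-\log L(\xi)|\le\log\frac{\zeta(1+\delta)}{\zeta(1+\xi)}
=\log\frac\xi\delta+O(1).
\end{equation}
Next we use the Fourier series
\[
|1-e^{iy}|=\sum_{j\ge1}\mu_j(1-\cos jy),\qquad
\mu_j=\frac8{\pi(4j^2-1)},\qquad\sum_{j\ge1}\mu_j=\kappa .
\]
It gives
\[
|\log L(\xi+it)-\log L(\xi)|
\le\sum_{\ell,k}\frac{|1-\ell^{-ikt}|}{k\,\ell^{k(1+\xi)}}
=\sum_{j\ge1}\mu_j\log\frac{\zeta(1+\xi)}{|\zeta(1+\xi+ijt)|}.
\]
By Theorem \ref{zfr} and the pole of $\zeta$,
\[
1/|\zeta(1+\xi+ijt)|\ll\xi+\log(1+j|t|)\le j\,(\xi+\log(1+|t|)).
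\]
Since $\sum\mu_j\log j<\infty$, it follows that
\begin{equation}\label{vert}
|L(\xi+it)|\ll|L(\xi)|\,\xi^{-\kappa}(\xi+\log(1+|t|))^\kappa .
\end{equation}

Take $\delta=1/\log x$ and $\delta\le\alpha\le\xi\le1$. As $\kappa>1$,
(\ref{horiz}) and (\ref{vert}) give
\[
\Big|\frac{L(\xi+it)}{\xi+it}\Big|\ll
|L(\delta)|\,\delta^{-1}\alpha^{1-\kappa}(1+|t|)^{-3/4}.
\]
Hence $H(\alpha)\ll|L(\delta)|\delta^{-1}\alpha^{1-\kappa}$. By Theorem
\ref{MV}, the sum in the lemma is $O(|L(\delta)|\delta^{1-\kappa})$. Finally,
$|L(\delta)|\ll|L(\sigma)|\sigma/\delta$ by (\ref{horiz}).
\epf

\begin{lemma}\label{upper}
As $N\to\infty$, uniformly for $\phi\in\cP(N,1)$,
\[
\sigma(\phi)\le\Big(\frac4\pi-1+o(1)\Big)\frac{\log\La}\La .
\]
\end{lemma}
\pf Fix $\nu>\kappa-1$ and put $\sigma=\nu(\log\La)/\La$. If $\chi\in\cM$ and
$\re s\ge\sigma$, then $\chi(n)n^{\sigma-s}$ is again in $\cM$. So it suffices
to show that, for large $N$, $D_\chi(\sigma)\neq0$ for all $\chi\in\cM$. We
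have
\[
L_\chi(\sigma)-D_\chi(\sigma)=\sum_{n\ge1}\frac{\chi(n)}n\,V(n),\qquad
V(x)=x^{-\sigma}(1-W(x/N)).
\]
Let $X=N\La^{-2}$ and $Y=N\La^2$. By Lemma \ref{Wlem}, the terms with $n\le X$
contribute $O(\La^{-2})$, and $\sum_{n>Y}|W(n/N)|/n\ll\La^{-2}$. Hence
\[
L_\chi(\sigma)-D_\chi(\sigma)=\sum_{X<n\le Y}\frac{\chi(n)}nV(n)
+\sum_{n>Y}\frac{\chi(n)}{n^{1+\sigma}}+O(\La^{-2}).
\]

For large $N$, Lemma \ref{partial} applies to all $x\ge X$. On $[X,Y]$ we have
$x^{-\sigma}\ll N^{-\sigma}=\La^{-\nu}$. By (\ref{Wder}), the supremum of $|V|$
and the total variation of $V$ on this interval are $O(\La^{-\nu}\log\La)$.
Partial summation shows that the first sum is
\[
\ll|L_\chi(\sigma)|\,\sigma\La^{\kappa-\nu}\log\La .
\]
In the same way, since $\sigma\La\ge1$, the second sum is
\[
\ll|L_\chi(\sigma)|\,\sigma\Big(\La^\kappa Y^{-\sigma}
+\sigma\int_Y^\infty\frac{(\log x)^\kappa}{x^{1+\sigma}}\,dx\Big)
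\ll|L_\chi(\sigma)|\,\sigma\La^{\kappa-\nu}.
\]
The Euler product gives $|L_\chi(\sigma)|\ge1/\zeta(1+\sigma)\gg1/\La$.
Altogether,
\[
\Big|\frac{D_\chi(\sigma)}{L_\chi(\sigma)}-1\Big|
\ll_\nu\La^{\kappa-1-\nu}(\log\La)^2+\La^{-1}.
\]
The right-hand side tends to $0$ and does not depend on $\chi$ or $\phi$.
\epf

\section{The main results.}

We say that a system of bounded functions has {\em infinite defect} if it is
annihilated by an infinite-dimensional space of H\"older continuous functions
on $[0,1]$. Its closed span then has infinite codimension in $L^r(0,1)$ for
every $r\in[1,\infty)$. In particular it is not a basis, in any order, and it
cannot be made one by adding finitely many functions.

\begin{theorem}\label{general}
There is an absolute constant $N_0$ such that, if $N\ge N_0$, $0<\eps\le1$ and
$\phi\in\cP(N,\eps)$, then the Dirichlet, mixed and Neumann systems of $\phi$
have infinite defect. Moreover, uniformly for $\phi\in\cP(N,1)$,
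\[
\sigma(\phi)=\Big(\frac4\pi-1+o(1)\Big)\frac{\log\log N}{\log N}
\qquad(N\to\infty).
\]
\end{theorem}
\pf The first assertion follows from Lemma \ref{zero} and Theorem
\ref{crit}(i). The second follows from Lemmas \ref{lower} and \ref{upper}.
\epf

\begin{theorem}\label{sines}
There is an absolute constant $C$ with the following property. Let
$1<p,q<\infty$ and $p'/q\ge C$, and put $e_n(x)=\sin_{p,q}(n\pi_{p,q}x)$.
\begin{description}
\item[(i)] The Dirichlet, the mixed and the Neumann eigenfunctions of
(\ref{ode}) each have infinite defect. The function $\sin\pi x$ is not in the
closed span of $\{e_n\}$ in $L^1(0,1)$.
\item[(ii)] There is a number $\sigma_{p,q}>0$ such that $\{n^\gamma e_n\}$ is
a Riesz basis of $H^{-\gamma}$ for $\gamma>\sigma_{p,q}$, and is incomplete in
$H^{-\gamma}$ for $0\le\gamma<\sigma_{p,q}$.
\item[(iii)] The coefficients of the formal expansion $\sin\pi x=\sum d_ne_n$
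satisfy $\limsup_{n\to\infty}\log|d_n|/\log n=\sigma_{p,q}$.
\item[(iv)] As $p'/q\to\infty$, with no other restriction on $p$ and $q$,
\[
\sigma_{p,q}\sim\Big(\frac4\pi-1\Big)\frac{\log\log(p'/q)}{\log(p'/q)} .
\]
\end{description}
\end{theorem}
\pf Let $\phi(x)=\sin_{p,q}(\pi_{p,q}x/\pi)$ and $\sigma_{p,q}=\sigma(\phi)$.
By Lemma \ref{examples}(i), $\phi\in\cP(N,1)$ with $\log N=\log(p'/q)+O(1)$.
Apply Theorems \ref{general} and \ref{crit}.
\epf

When $p=q$ we have $p'/q=1/(p-1)$. So the system (\ref{en}) has infinite
defect for $1<p\le1+1/C$, and (iv) becomes the formula $(*)$.

\begin{theorem}\label{hardy}
There is an absolute constant $C$ such that the eigenfunctions
\[
f_n(x)=\cos_{p,q}\big((n-\tfrac12)\pi_{p,q}x\big),\qquad n\ge1,
\]
of $T:L^p(0,1)\to L^q(0,1)$ have infinite defect in each of the cases
\[
\mbox{\rm(a)}\quad p'/q\ge C,\qquad\qquad
\mbox{\rm(b)}\quad p\ge2\ \mbox{ and }\ q\ge C .
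\]
The same is true of $\{\cos_{p,q}(n\pi_{p,q}x)\}_{n\ge0}$. In particular, the
eigenfunctions of $T:L^p\to L^p$ are incomplete in $L^p$ for all $p$ outside a
compact subinterval of $(1,\infty)$.
\end{theorem}
\pf In case (a) we use Theorem \ref{sines}(i). If $g$ annihilates the mixed
eigenfunctions $Tf_n$, then $\int_x^1g$ annihilates the $f_n$. If $g$
annihilates the $e_n$, then integration by parts shows that the primitive of
$g$ with mean value zero annihilates the constants and all the $e_n'$. Both
operations on $g$ are linear and injective.

In case (b) let $\phi(x)=\cos_{p,q}(\pi_{p,q}(x/\pi-1/2))$. By Lemma
\ref{examples}(ii) and (\ref{pipq}), $\phi\in\cP(N,p'-1)$ with
$\pi N/2\ge q/p'\ge q/2$. The Neumann system of $\phi$ is
$\{\cos_{p,q}(n\pi_{p,q}x)\}_{n\ge0}$. Its mixed system is, up to signs,
$\{f_n(1-x)\}_{n\ge1}$. Apply Theorem \ref{general}.
\epf

\begin{cor}\label{jacobi}
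For all $k<1$ sufficiently close to $1$, the system
$\{\sn(2nK(k)x,k)\}_{n\ge1}$ has infinite defect.
\end{cor}
\pf Since $K(k)\to\infty$ as $k\to1$, this follows from Lemma
\ref{examples}(iii) and Theorem \ref{general}.
\epf

\begin{remark}
{\rm
{\bf (i)} In case (a) of Theorem \ref{hardy}, $T$ has no expansion of Schmidt
type in its eigenfunctions. Indeed, the range of $T$ is dense in $L^q$, while
the span of the $Tf_n$ is not. So there is an $f\in L^p$ for which $Tf$ is not
the sum of any series $\sum\xi_nTf_n$.

{\bf (ii)} Edmunds, Gurka and Lang [8] proved that $\{e_n\}$ is a basis of
$L^r(0,1)$, $1<r<\infty$, when $p'/q<4/(\pi^2-8)$. Theorem \ref{sines} shows
that this condition is sharp apart from the value of the constant. In the same
way, Theorem~\ref{hardy} shows that neither end of the interval of exponents in
[4] can be removed. Corollary \ref{jacobi} shows that the basis theorem of
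[16], which holds for $k\le0.99$, does not extend to all $k<1$.

{\bf (iii)} As $p\to1$, the $p$-sine profile tends to the square wave. The
coefficients of the square wave are completely multiplicative, and its dilates
are complete in $L^2(0,1)$; see [11]. Thus the system (\ref{en}) is complete in
the limiting case $p=1$ and in the range covered by [3] and [5], but not for
the values of $p$ just above $1$.

{\bf (iv)} We have not computed a numerical value of $C$. The exact set of
$p$ for which (\ref{en}) is a basis remains undetermined, and we do not know
whether it is an interval.
}
\end{remark}

\begin{center}
{\bf REFERENCES}
\end{center}
\begin{enumerate}
\item C.~Bennewitz, Approximation numbers = singular values.
{\em J. Comput. Appl. Math.} 208 (2007), 102--110.
\item P.~Binding, L.~Boulton, J.~\v Cepi\v cka, P.~Dr\'abek and P.~Girg, Basis
properties of eigenfunctions of the $p$-Laplacian.
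{\em Proc. Amer. Math. Soc.} 134 (2006), 3487--3494.
\item L.~Boulton and G.~J.~Lord, Basis properties of the $p,q$-sine functions.
{\em Proc. R. Soc. A} 471 (2015); arXiv:1405.7337.
\item L.~Boulton and H.~Melkonian, Generalised cosine functions, basis and
regularity properties. {\em J. Math. Anal. Appl.} 444 (2016), 25--46.
\item L.~Boulton and H.~Melkonian, A multi-term basis criterion for families of
dilated periodic functions. arXiv:1708.08545.
\item P.~J.~Bushell and D.~E.~Edmunds, Remarks on generalized trigonometric
functions. {\em Rocky Mountain J. Math.} 42 (2012), 25--57.
\item P.~Dr\'abek and R.~Man\'asevich, On the closed solution to some
nonhomogeneous eigenvalue problems with $p$-Laplacian.
{\em Differential Integral Equations} 12 (1999), 773--788.
\item D.~E.~Edmunds, P.~Gurka and J.~Lang, Properties of generalized
trigonometric functions. {\em J. Approx. Theory} 164 (2012), 47--56.
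\item D.~E.~Edmunds, P.~Gurka and J.~Lang, Basis properties of generalized
trigonometric functions. {\em J. Math. Anal. Appl.} 420 (2014), 1680--1692.
\item W.~D.~Evans, D.~J.~Harris and J.~Lang, The approximation numbers of
Hardy-type operators on trees. {\em Proc. London Math. Soc.} (3) 83 (2001),
390--418.
\item H.~Hedenmalm, P.~Lindqvist and K.~Seip, A Hilbert space of Dirichlet
series and systems of dilated functions in $L^2(0,1)$.
{\em Duke Math. J.} 86 (1997), 1--37.
\item J.~Lang and D.~E.~Edmunds, Eigenvalues, Embeddings and Generalised
Trigonometric Functions. {\em Lecture Notes in Math. 2016, Springer, Berlin,}
2011.
\item H.~L.~Montgomery, Zeros of approximations to the zeta function. In
{\em Studies in Pure Mathematics: To the Memory of Paul Tur\'an,
Birkh\"auser, Basel,} 1983, 497--506.
\item H.~L.~Montgomery and R.~C.~Vaughan, Mean values of multiplicative
functions. {\em Period. Math. Hungar.} 43 (2001), 199--214.
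\item H.~L.~Montgomery and R.~C.~Vaughan, Multiplicative Number Theory I.
Classical Theory. {\em Cambridge Univ. Press, Cambridge,} 2007.
\item S.~Takeuchi, The basis property of generalized Jacobian elliptic
functions. {\em Commun. Pure Appl. Anal.} 13 (2014), 2675--2692.
\end{enumerate}

\end{document}
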